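\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\chain}{\mathcal{K}}
\newcommand{\opX}{\mathbf{X}\,}
\newcommand{\opF}{\mathbf{F}\,}
\newcommand{\opG}{\mathbf{G}\,}
\newcommand{\opU}{\,\mathbf{U}\,}
\newcommand{\opR}{\,\mathbf{R}\,}
\newcommand{\FG}{\mathbf{FG}\,}
\newcommand{\GF}{\mathbf{GF}\,}
\newcommand{\Gone}{\mathbf{G}^{1}}
\newcommand{\audit}{\mathsf{audit}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

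\title{On Reducing Frequency-One LTL to LTL\\ in Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the logic 1-fLTL, which adds to linear temporal logic (LTL) an operator $\Gone$ saying that a formula holds along a run with frequency one. A theorem of Forejt and Kr\v{c}\'al states that controller synthesis for Markov decision processes and 1-fLTL takes time polynomial in the model and doubly exponential in the formula.

We give a short proof of this theorem by a reduction to ordinary LTL. The reduction adds one bit to the model, which the controller can switch on but only a fair coin can switch off. The bit has to be on infinitely often, and $\Gone\varphi$ is replaced by ``from some point on, $\varphi$ holds whenever the bit is on''. The new instance has linear size and exactly the same optimal probability.
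\end{abstract}

\section{Introduction}

Markov decision processes (MDPs) describe systems that are driven partly by a controller and partly by chance. In every step the controller picks an action, and the action determines the distribution of the next state. A basic task of probabilistic verification is to find a controller that maximises the probability of a specification, usually written in linear temporal logic (LTL).

LTL can say that a failure never happens, or that it happens finitely often, but it cannot say that failures are rare. Frequency LTL has for this purpose formulae $\mathbf{G}^p\varphi$, which hold on a run $\omega$ with suffixes $\omega(0),\omega(1),\ldots$ when
\[
\liminf_{n\to\infty}\frac1n\,\bigl|\{t<n \mid \omega(t)\models\varphi\}\bigr|\;\ge\;p .
\]
This paper is about controller synthesis for the fragment \emph{1-fLTL}, in which $p=1$ and frequency operators are not negated. They may be nested, and mixed freely with the operators of LTL. The difficulty is that the truth of $\varphi$ at a position may depend on the whole future, so the controller cannot observe the events whose frequency it has to control.

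For an example, adapted from~\cite{FK15}, take a machine with a working state $w$, labelled $\up$, and a repair state $r$. In $w$ the controller may \emph{stay} in $w$ or \emph{go} to $r$, and from $r$ the machine returns to $w$. The formula $\Gone\up\wedge\GF\neg\up$ asks for infinitely many repairs that take a vanishing share of the time. A controller achieves this by making the working periods longer and longer, which requires infinite memory. Since finite memory suffices for LTL, one might expect that 1-fLTL needs an algorithm of its own. We show that it does not.

\paragraph{Related work}
Controller synthesis for LTL is classical~\cite{CY95,BK08}. Frequency and averaging operators for non-probabilistic systems were studied in~\cite{BDL12,BMM14,THHY12}.

The theorem we prove is the main result of Forejt and Kr\v{c}\'al~\cite{FK15}, and we know of no proof other than theirs. (Their paper also has a separate result on Markov chains, which we do not revisit.) They build Rabin automata for each guess of which frequency subformulae hold, and a product MDP that tracks sets of running copies of these automata, each with the Rabin pair it has committed to. They then bring an arbitrary strategy into a normal form on this product, using L\'evy's zero-one law several times and a series of error estimates. A state of their product contains a set of states of Rabin automata, so a direct count bounds its size only by a triple exponential. This issue does not arise in our proof.

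Later work concerns other fragments. Forejt, Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{FKK15} allow arbitrary frequency bounds but forbid ``until'' below the globally operators, which excludes even $\Gone(\mathsf a\opU\mathsf b)$. Piribauer and Baier~\cite{PB20}, building on~\cite{BBPS19}, show that with arbitrary strict bounds the problem is at least as hard as the Positivity problem for linear recurrence sequences.

We borrow three ideas. Removing a quantitative operator with the help of a fresh proposition is in the spirit of the alternating-colour technique of Kupferman, Piterman and Vardi~\cite{KPV09}. Playing in rounds of growing length is standard for mean-payoff parity objectives~\cite{CHJ05,CD11}, and is also done in~\cite{FK15}. Finally, it is observed in~\cite{FK15} that frequency one yields long stretches of time in which a violation is unlikely. There the stretches start after certain ``good'' histories; ours start at times fixed in advance.

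\paragraph{Our contributions}
We give a linear-size reduction from 1-fLTL synthesis to LTL synthesis that preserves the optimal probability. To our knowledge the reduction is new. Instead of measuring frequencies, we make the controller undergo infinitely many \emph{audits}. The controller decides when an audit begins, but a coin decides when it may end. The formula $\Gone\varphi$ is replaced by the demand that $\varphi$ holds at all but finitely many audited positions.

Correctness has two short parts. If violations have frequency zero, then audits can be scheduled so that the expected number of violations they catch is finite. Conversely, a finite-memory controller that passes the audits must cope with audits of any length, so we may stretch them until they fill almost all of the time. We use no result of~\cite{FK15} and no result on mean-payoff objectives. The only tools are the textbook solution for LTL and elementary probability.

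\section{Preliminaries}\label{sec:prelim}

\paragraph{Markov decision processes and Markov chains}
An MDP $\M=(S,A,\Delta)$ has finite sets $S$ of states and $A$ of actions. The partial function $\Delta$ gives a rational probability distribution $\Delta(s,a)$ on $S$ for each action $a$ \emph{enabled} in $s$, and every state has an enabled action. Our MDPs always come with an initial state $s_{in}$ and a labelling of states by sets of atomic propositions.

A \emph{run} is a sequence $\omega=s_0a_0s_1a_1\cdots$ with $\Delta(s_t,a_t)(s_{t+1})>0$ for all $t$, and $\omega(t)$ is its suffix starting at $s_t$. A \emph{history} is a finite prefix of a run that ends in a state. A \emph{strategy} $\sigma$ maps each history to a distribution on the actions enabled in its last state, and induces a probability measure $\Prob_\sigma$ on the runs from $s_{in}$. It is \emph{deterministic} if it never randomises, and \emph{finite-memory} if its choices are made by a finite automaton reading the history.

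A Markov chain is an MDP with one enabled action per state. A \emph{bscc} is a strongly connected component of its transition graph that no transition leaves. We use two elementary facts.
\begin{itemize}
\item[(P1)] Almost every run of a finite Markov chain enters a bscc and visits all its states infinitely often. The expected time to get from one state of a bscc to another is finite~\cite{BK08,Norris}.
\item[(P2)] If $Y_k\ge0$ are random variables with $\sum_k\Ex(Y_k)<\infty$, then $Y_k\to0$ almost surely. Indeed, $\sum_kY_k$ has finite expectation. For indicator variables this is the Borel--Cantelli lemma.
\end{itemize}

\paragraph{Frequency LTL}
The formulae of 1-fLTL are generated by
\[
\varphi::=\mathsf{true}\mid\mathsf{false}\mid\alpha\mid\neg\alpha\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\opX\varphi\mid\varphi\opU\varphi\mid\varphi\opR\varphi\mid\Gone\varphi ,
\]
where $\alpha$ is an atomic proposition. The formulae without $\Gone$ form LTL, whose operators have their usual meaning. In particular $\mathbf R$ is the dual of $\mathbf U$, and we abbreviate $\opF\varphi=\mathsf{true}\opU\varphi$, $\opG\varphi=\mathsf{false}\opR\varphi$ and $(\alpha\to\varphi)=\neg\alpha\vee\varphi$. This is the fragment of~\cite{FK15} with the dual operators written out. Any formula in which each $\Gone$ lies below an even number of negations takes this form when the negations are pushed inwards.

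A set $Z\subseteq\mathbb N$ has \emph{density zero} if $|Z\cap[0,n)|/n\to0$. For $p=1$ the definition in the introduction reads
\[
\omega\models\Gone\varphi\qquad\text{iff}\qquad\{t\mid\omega(t)\not\models\varphi\}\text{ has density zero.}
\]
Note that $\Gone\varphi$, just like $\FG\varphi$, has the same truth value on all suffixes of a run. We write $\Prob_\sigma(\varphi)$ for the probability of the runs that satisfy $\varphi$, and $\val(\M,\varphi)=\sup_\sigma\Prob_\sigma(\varphi)$.

\begin{definition}[Controller synthesis]
The input is an MDP $\M$, a formula $\psi$ and a rational number $x$. The question is whether some strategy $\sigma$ achieves $\Prob_\sigma(\psi)\ge x$.
\end{definition}

\paragraph{Rabin automata and synthesis for LTL}
The only property of deterministic Rabin automata that we need is that acceptance is determined by the set of states visited infinitely often. We rely on the following classical result; see~\cite{CY95} and~\cite[Section~10.6]{BK08}.

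\begin{theorem}\label{thm:ltl}
Given an MDP $\mathcal N$ and an LTL formula $\theta$, one can compute in time $\mathrm{poly}(|\mathcal N|)\cdot2^{2^{O(|\theta|)}}$ a deterministic Rabin automaton for $\theta$, the number $\val(\mathcal N,\theta)$, and a deterministic finite-memory strategy attaining it.
\end{theorem}

Run the MDP, the memory of this strategy and the automaton in parallel, and keep the reachable states. We call the resulting finite Markov chain an \emph{optimal chain} for $\mathcal N$ and $\theta$. Each of its states prescribes an action of $\mathcal N$, and the outcome of that action determines its next state. A bscc is \emph{accepting} if the set of automaton states occurring in it satisfies the acceptance condition. By this definition and (P1):
\begin{itemize}
\item[(C1)] \emph{Every} run of the chain from its initial state whose infinitely often visited states form an accepting bscc satisfies $\theta$.
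\item[(C2)] The chain enters an accepting bscc with probability $\val(\mathcal N,\theta)$.
\end{itemize}

\section{Controller synthesis for MDPs}

This section proves the following theorem.

\begin{theorem}[Forejt and Kr\v{c}\'al~\cite{FK15}]\label{thm:main}
Given an MDP $\M$ and a 1-fLTL formula $\psi$, the maximum of $\Prob_\sigma(\psi)$ over all strategies exists and can be computed in time $\mathrm{poly}(|\M|)\cdot2^{2^{O(|\psi|)}}$. Hence controller synthesis is decidable in time polynomial in the model and doubly exponential in the formula.
\end{theorem}

Fix $\M$ and $\psi$. We define the reduction in Section~\ref{sec:reduction}, prove it correct in Section~\ref{sec:strategies}, and read off the algorithm in Section~\ref{sec:algorithm}.

\subsection{The reduction}\label{sec:reduction}

\paragraph{The model}
The MDP $\hM$ has states $S\times\{0,1\}$, actions $A\times\{0,1\}$ and initial state $(s_{in},0)$. An action $(a,c)$ is enabled in $(s,b)$ when $a$ is enabled in $s$. To obtain the successor $(s',b')$, draw $s'$ from $\Delta(s,a)$, toss an independent fair coin $z\in\{0,1\}$, and put
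\begin{equation}\label{eq:bit}
b'=c\vee(b\wedge z).
\end{equation}
The state $(s,b)$ carries the labels of $s$, and also a fresh proposition $\audit$ if $b=1$. In that case we call the state, and any position at which it occurs, \emph{audited}. Erasing the bits projects a run of $\hM$ to a run of $\M$, and does not affect the truth of any subformula of $\psi$.

\paragraph{The formula}
For a 1-fLTL formula $\xi$, define the LTL formula $\xi^\circ$ recursively. The translation keeps constants and literals, commutes with the operators of LTL, and sets
\[
(\Gone\varphi)^\circ=\FG(\audit\to\varphi^\circ).
\]
The new specification is $\hpsi=\psi^\circ\wedge\GF\audit$.

\begin{proposition}\label{prop:reduction}
We have $\val(\M,\psi)=\val(\hM,\hpsi)$, and some strategy of $\M$ attains this value.
\end{proposition}

\begin{example}
For the machine of the introduction,
\[
\hpsi=\FG(\audit\to\up)\wedge\GF\neg\up\wedge\GF\audit .
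\]
This holds almost surely under a memoryless strategy: start an audit on returning from $r$, stay in $w$ until the coin ends the audit, and then go to $r$.

Now let the action \emph{stay} lead to $r$ with probability $1/10$, so that $\Gone\up$ has value $0$. From $(w,1)$ every action leads to $(r,1)$ with probability at least $1/20$, so $\hpsi$ has value $0$ as well. The coin is essential here. A controller free to end the audits would satisfy $\hpsi$ by auditing only the first position after each repair.
\end{example}

\subsection{Translating satisfying strategies}\label{sec:strategies}

We first compare $\psi$ and $\psi^\circ$ on a single run. Call a position $t$ of a run $\omega$ \emph{bad} if $\psi$ has a subformula $\Gone\varphi$ such that $\omega\models\Gone\varphi$ but $\omega(t)\not\models\varphi$. On \emph{every} run the bad positions have density zero, since they form a finite union of sets of density zero.

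\begin{lemma}\label{lem:run}
Let $\omega$ be a run of $\hM$.
\begin{enumerate}
\item[(a)] If only finitely many positions are both bad and audited, then $\omega\models\psi$ implies $\omega\models\psi^\circ$.
\item[(b)] If $\omega\models\Gone\audit$, then $\omega\models\psi^\circ$ implies $\omega\models\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove each implication for all subformulae of $\psi$ and all suffixes of $\omega$, by induction on the subformula. Literals are unchanged and the operators of LTL in our grammar are monotone, so only the case $\Gone\varphi$ needs an argument. In this case the choice of the suffix is irrelevant to both sides.

(a) Let $\omega\models\Gone\varphi$. Every position where $\varphi$ fails is then bad, so $\varphi$ holds at all but finitely many audited positions. By induction so does $\varphi^\circ$, that is, $\omega\models\FG(\audit\to\varphi^\circ)$.

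(b) Let $\omega\models\FG(\audit\to\varphi^\circ)$. By induction $\varphi$ holds at all but finitely many audited positions. The positions that are not audited have density zero, so $\omega\models\Gone\varphi$.
\end{proof}

We now prove Proposition~\ref{prop:reduction}, one inequality at a time.

\paragraph{Scheduling the audits}
To show $\val(\M,\psi)\le\val(\hM,\hpsi)$, fix any strategy $\sigma$ of $\M$ and put
\[
e_t=\Prob_\sigma(\text{position $t$ is bad}),\qquad f_u=\sum_{j\ge0}2^{-j}e_{u+j}.
\]
Intuitively, $f_u$ is the expected number of bad positions caught by an audit that starts at time $u$. The fraction of bad positions among the first $n$ tends to $0$ on every run, so $\frac1n\sum_{t<n}e_t\to0$ by dominated convergence. As $e_t\le1$, it follows that
\[
\frac1n\sum_{u<n}f_u\;\le\;\frac1n\sum_{j\ge0}2^{-j}\Bigl(j+\sum_{t<n}e_t\Bigr)\;=\;\frac2n\Bigl(1+\sum_{t<n}e_t\Bigr)\;\longrightarrow\;0 .
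\]
Hence $\liminf_u f_u=0$, and there is an infinite set $T$ of positive integers with $\sum_{u\in T}f_u<\infty$.

Let $\widehat\sigma$ be the strategy of $\hM$ that at time $t$ plays $(a,c)$, where $a$ is chosen by $\sigma$ from the projected history, and $c=1$ iff $t+1\in T$. The projected run then has distribution $\Prob_\sigma$ and is independent of the coins. All positions in $T$ are audited, so $\GF\audit$ holds. By~\eqref{eq:bit}, a position $t$ is audited only if, for some $u\in T$ with $u\le t$, the $t-u$ coins tossed between positions $u$ and $t$ all show $1$. Whether $t$ is bad depends only on the projected run. Therefore
\[
\sum_{t}\Prob_{\widehat\sigma}(\text{$t$ is bad and audited})\;\le\;\sum_t\;\sum_{u\in T,\,u\le t}2^{-(t-u)}e_t\;=\;\sum_{u\in T}f_u\;<\;\infty .
\]
By (P2), almost surely only finitely many positions are both bad and audited. Lemma~\ref{lem:run}(a) gives $\Prob_{\widehat\sigma}(\hpsi)\ge\Prob_\sigma(\psi)$, as required.

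\paragraph{Stretching the audits}
Let $v=\val(\hM,\hpsi)$. It remains to find a strategy of $\M$ that satisfies $\psi$ with probability at least $v$. Let $\chain$ be an optimal chain for $\hM$ and $\hpsi$. Since $\hpsi$ implies $\GF\audit$, every accepting bscc of $\chain$ contains an audited state, by (C1).

A controller of $\M$ can simulate $\chain$. When the current state of $\chain$ prescribes $(a,c)$, the controller plays $a$, observes $s'$, supplies the value $z$ in~\eqref{eq:bit} itself, and updates the state of $\chain$. Call the step \emph{fair} if $z$ is a fair coin toss, and \emph{rigged} if $z$ is simply set to $1$. Fair steps have the transition probabilities of $\chain$. Rigged steps also follow transitions of $\chain$, because $z=1$ is a possible outcome of the coin. In particular, they never leave a bscc. By~\eqref{eq:bit}, a rigged step from an audited state leads to an audited state.

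Our controller takes fair steps as long as it has not entered an accepting bscc. By (C2), it enters one with probability $v$. Once in an accepting bscc $B$, it plays in rounds $k=1,2,\ldots$, and in round $k$ it
\begin{enumerate}
\item takes fair steps until it has seen every state of $B$ in this round and is in an audited state;
\item then takes $2^k$ rigged steps.
\end{enumerate}
Condition on entering $B$, and let $D_k$ be the number of fair steps in round $k$. It is at most the time needed to visit the states of $B$ in a fixed order that ends with an audited state. By (P1), the expectation of this time is bounded by a constant $d$, wherever in $B$ the round starts. So almost surely all rounds are completed, and $\Ex(D_k)\le d$ for all $k$. The states visited infinitely often are then exactly those of $B$, and by (C1) the simulated run satisfies $\psi^\circ$.

At any moment of round $k+1$, at least $2^k$ steps have been taken since entering $B$, and only the fair ones can have led to a state that is not audited. The fraction of such steps is thus at most
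\[
Y_k=2^{-k}(D_1+\dots+D_{k+1}).
\]
Since $\sum_k\Ex(Y_k)\le d\sum_k(k+1)2^{-k}<\infty$, fact (P2) gives $Y_k\to0$ almost surely. Hence the simulated run almost surely satisfies $\Gone\audit$, and so it satisfies $\psi$ by Lemma~\ref{lem:run}(b). Summing over $B$, the controller satisfies $\psi$ with probability at least $v$.

Finally, the controller remembers its own coin tosses, whereas a strategy sees only the history of $\M$. Fixing the whole sequence of tosses in advance turns the controller into a deterministic strategy $\sigma$. By Fubini's theorem the average of $\Prob_\sigma(\psi)$ over these sequences is at least $v$, so $\Prob_\sigma(\psi)\ge v$ for one of them. This completes the proof of Proposition~\ref{prop:reduction}.\qed

\subsection{The algorithm}\label{sec:algorithm}

The algorithm for Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item Construct $\hM$ and $\hpsi$.
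\item Compute $v=\val(\hM,\hpsi)$ by Theorem~\ref{thm:ltl}.
\item Return $v$, and answer ``yes'' iff $v\ge x$.
\end{enumerate}
By Proposition~\ref{prop:reduction}, $v$ is the maximum of $\Prob_\sigma(\psi)$, so the answer is correct. The MDP $\hM$ has twice as many states and actions as $\M$, and each of its non-zero probabilities is a probability of $\M$ or half of one. The formula $\hpsi$ has size $O(|\psi|)$, because each $\Gone$ is replaced by a constant number of symbols and no subformula is duplicated. The running time is therefore $\mathrm{poly}(|\M|)\cdot2^{2^{O(|\psi|)}}$, which proves Theorem~\ref{thm:main}.\qed

\medskip
The chain $\chain$ is obtained within the same time bound. It is a finite description of the optimal coin-tossing controller of Section~\ref{sec:strategies}, whose only unbounded memory is the counters that time the rounds.

\section{Conclusions}

Controller synthesis for 1-fLTL is controller synthesis for LTL on a model with one more bit. Any probabilistic model checker for LTL can thus compute the optimal probability without modification. The infinite memory that 1-fLTL may require enters only afterwards, when the audits are stretched.

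The proof also shows where the two restrictions of the fragment are used. The absence of negated frequency operators makes the induction in Lemma~\ref{lem:run} work, and the bound $p=1$ gives the bad positions density zero. By~\cite{PB20}, an effective reduction of this kind for arbitrary strict bounds would decide the Positivity problem. We do not know whether the reduction can be extended to negated occurrences of $\Gone$.

\end{document}
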